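# Alternating cocycles on Fourier algebras and the volume of Lie brackets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the degrees in which the Fourier algebra of a Lie group has non-zero alternating cocycles. Every such cocycle yields a polyvector on the Lie algebra satisfying an explicit volume inequality. We prove the converse in every degree for all two-step nilpotent groups, and in an extremal degree for a much wider class. As a consequence, the top degree for the tangent group of a Lie group $H$ equals $\dim H$ exactly when $H$ is semisimple. For two-step nilpotent groups the top degree is additive and computable, but NP-hard to compute. The cocycles are constructed using linear and algebraic Brascamp–Lieb inequalities.

## 1. Introduction

### 1.1. Background and main results

The existence problem for derivations on Fourier algebras is now settled. Johnson [J1] found the first non-zero derivations $A(G)\to A(G)^*$, and Forrest and Runde [FR] conjectured that they exist precisely when the identity component of $G$ is non-abelian. After the work in [CG1, CG2], this was proved for Lie groups in [LLSS] and in general in [Lo].

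The analogues of derivations in higher degree are the alternating cocycles of [J2]. Choi [Ch] obtained the first ones on Fourier algebras, in degree 2, for groups containing a suitable direct product. He proposed studying all degrees, in order to attach a notion of dimension to $A(G)$; see also the workshop report [CG3]. We take this dimension to be
$$\mathrm d(G)=\sup\{n\ge0:\ \mathcal Z^n_{\rm alt}(A(G),A(G)^*)\ne0\}.$$
Our aim is to express it in terms of the Lie algebra $\mathfrak g$.

Regard $\omega\in\Lambda^n\mathfrak g_{\mathbb C}$ as an alternating form on $\mathfrak g^*_{\mathbb C}$, and trivialize $T^*G$ by left translation. For $\phi\in C_c^\infty(G)$, the formula
$$F(f_1,\dots,f_n)(f_0)=\int_G\phi\,f_0\,\omega(df_1,\dots,df_n)\tag{1.1}$$
defines an alternating cocycle on $C_c^\infty(G)$. The problem is to decide when it is continuous for the norm of $A(G)$.

Fix a Euclidean unit ball $\mathbb B$ in $\mathfrak g$. A symmetric convex body $K\subseteq\mathbb B$ is **bracket-closed** if $[K,K]\subseteq K$, and $|K|$ denotes its volume. We say that $\omega$ satisfies the **volume condition** if there is a constant $C$ such that
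$$|K|\,|\omega(\lambda_1,\dots,\lambda_n)|\le C\tag{V}$$
whenever $K$ is bracket-closed and each $\lambda_j\in\mathfrak g^*$ is bounded by $1$ on $[K,K]$.

**Theorem 1.1.** *Let $G$ be a Lie group and $n\ge1$.*

*(a) If $A(G)$ has a non-zero alternating $n$-cocycle, then some non-zero $\omega\in\Lambda^n\mathfrak g_{\mathbb C}$ satisfies (V).*

*(b) If $\mathfrak g$ is two-step nilpotent, then (1.1) is continuous on $A(G)$ for every $\phi$ if and only if $\omega$ satisfies (V). Thus the converse of (a) holds in every degree.*

*(c) Let $\mathfrak a\subseteq\mathfrak n$ be ideals of $\mathfrak g$ with $[\mathfrak n,\mathfrak n]\subseteq\mathfrak a$ and $[\mathfrak n,\mathfrak a]=0$. Then*
$$\mathrm d(G)\le n_0:=\dim\mathfrak g/\mathfrak n+\tfrac12\dim\mathfrak n/\mathfrak a.$$
*If $\operatorname{ad}(\mathfrak g)|_{\mathfrak a}$ is the Lie algebra of an algebraic subgroup of $\mathrm{GL}(\mathfrak a)$, then the equivalence in (b) holds for $n=n_0$.*

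Part (c) gives exact values for groups far from nilpotent. Let $TH=\mathfrak h\rtimes_{\rm Ad}H$ be the tangent group of $H$.

**Theorem 1.2.** *For every Lie group $H$ we have $\mathrm d(TH)\le\dim H$, with equality if and only if $\mathfrak h$ is semisimple. In particular, $\mathrm d(\mathrm{Isom}(\mathbb R^3))=3$.*

Part (b) has the following consequences.

**Theorem 1.3.** *Let $G$ and $G'$ have two-step nilpotent Lie algebras.*

*(a) We have $\mathrm d(G)\le\dim[\mathfrak g,\mathfrak g]$. Equality holds if and only if, for each $\varepsilon>0$, there is a left-invariant Riemannian metric with $\operatorname{Ric}\ge1$ on $[\mathfrak g,\mathfrak g]$ and $\operatorname{Ric}\ge-1-\varepsilon$ in all directions.*

*(b) We have $\mathrm d(G\times G')=\mathrm d(G)+\mathrm d(G')$.*

*(c) Given rational structure constants for $\mathfrak g$, the number $\mathrm d(G)$ is computable. Computing it is NP-hard.*

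We do not prove the converse of Theorem 1.1(a) in general. In particular, we do not determine $\mathrm d(G)$ for general semisimple $G$.

### 1.2. Where the difficulty lies

This subsection is only motivation. If the $f_j$ oscillate at frequency $R$, the derivatives in (1.1) cost a factor $R^n$, which must be recovered from the integral. The natural approach is to divide the functions into two groups and use orthogonality relations. This can be expected to gain at most $R^{-p}$, where $2p$ is the largest dimension of a coadjoint orbit. For $\mathrm{Isom}(\mathbb R^3)$ we have $p=2$, whereas Theorem 1.2 needs a gain of $R^{-3}$.

We therefore estimate all the factors together. On a two-step nilpotent group, squaring the integral and passing to Wigner distributions removes the oscillation and leaves a Brascamp–Lieb form. For other groups a nonlinear form also appears, whose transversality degenerates along a subvariety. Since no loss is permissible, we use the endpoint theory of Guth [Gu], Zhang [Z], Duncan [D] and Gressman [Gr].

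### 1.3. Plan of the paper

Section 2 reduces the problem to the forms (1.1), and Section 3 shows that (V) is necessary. Section 4 contains the multilinear inequalities, which are used in Section 5 to construct cocycles. Theorems 1.2 and 1.3 are proved in Section 6. Section 7 lists some questions.

## 2. Preliminaries

### 2.1. Conventions and notation

Finite-dimensional real vector spaces carry fixed inner products, with closed unit balls $\mathbb B$. On a Lie algebra we arrange that $|[x,y]|\le|x||y|$. Condition (V) does not depend on this choice, because a bracket-closed body stays bracket-closed when it is shrunk.

A *body* is a compact, convex, symmetric set with non-empty interior, and $K^\circ$ is its polar. The zero space has volume $1$. We write $[K,K']$ for the set of brackets. By John's theorem, a body $K\subset\mathbb R^d$ contains an ellipsoid $J$ with $K\subseteq\sqrt d\,J$. In particular $|K||K^\circ|\asymp1$.

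Integrals over $G$ use left Haar measure, and $L$ is the left regular representation. The algebra $A(G)$ consists of the functions $\langle L(\cdot)\xi,\eta\rangle$, normed by the infimum of $\|\xi\|\|\eta\|$. It contains $C_c^\infty(G)$ as a dense subalgebra [Ey], and the inclusion is continuous by the closed graph theorem.

Cocycles on $A(G)$ are always continuous and take values in $A(G)^*$. An alternating multilinear map is a cocycle exactly when it is a derivation in each variable [J2, Theorem 2.5]. Freezing a variable therefore shows that all degrees up to $\mathrm d(G)$ occur. If $H$ is a closed subgroup of $G$, restriction maps $A(G)$ onto $A(H)$ [KL, §2.6], so $\mathrm d(H)\le\mathrm d(G)$.

### 2.2. Reduction to the Lie algebra

The arguments here are standard localization and averaging. Write
$$T_\omega(f_0,\dots,f_n)=\int_Gf_0\,\omega(df_1,\dots,df_n)\qquad(f_j\in C_c^\infty(G)).$$
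Call $\omega$ **admissible** if $|T_\omega(f_0,\dots,f_n)|\lesssim\prod_j\|f_j\|_{A(G)}$ whenever $f_0$ is supported in some fixed neighbourhood $U$ of the identity. By left translation and partitions of unity, this is equivalent to continuity of (1.1) for every $\phi$.

**Lemma 2.1.** *Admissibility depends only on $\mathfrak g$ and $\omega$.*

*Proof.* Multiplying by a fixed cutoff, we may suppose that all the $f_j$ have small support. It suffices to show that a local isomorphism transports functions supported in a small neighbourhood $U$ boundedly between Fourier algebras.

Choose $\alpha,\beta\in L^2(G)$ of small support with $\langle L(\cdot)\alpha,\beta\rangle=1$ on $U$. If $f=\langle L(\cdot)\xi,\eta\rangle$ is supported in $U$, put $\xi_y(s)=\alpha(s)\xi(sy)$ and $\eta_y(s)=\beta(s)\eta(sy)$. Then
$$f=\int_G\langle L(\cdot)\xi_y,\eta_y\rangle\,dy,\qquad\int_G\|\xi_y\|\|\eta_y\|\,dy\le\|\alpha\|\|\beta\|\|\xi\|\|\eta\|.$$
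All the $\xi_y$ and $\eta_y$ have small support, so this representation can be transported. ∎

**Proposition 2.2.** *$A(G)$ has a non-zero alternating $n$-cocycle if and only if some non-zero $\omega\in\Lambda^n\mathfrak g_{\mathbb C}$ is admissible.*

*Proof.* If $\omega\ne0$ is admissible, use (1.1). Conversely, let $F\ne0$ be an alternating cocycle, and restrict it to test functions.

If $f_0$ and $f_1$ have disjoint supports, write $f_1=\chi f_1$ with $\chi f_0=0$. The Leibniz rule gives $F(f_1,\dots,f_n)(f_0)=0$, so $F$ is local. In a chart, the Leibniz rule determines $F$ on polynomials, and hence on all smooth functions, from its values on the coordinates. Passing to a left-invariant basis $(X_I)$ of $\Lambda^n\mathfrak g$, we obtain distributions $u_I$, not all zero, such that
$$F(f_1,\dots,f_n)(f_0)=\sum_I\langle u_I,\ f_0\,X_I(df_1,\dots,df_n)\rangle.$$

Put $f^s(g)=f(sg)$, and let $\Delta$ be the modular function. For a test function $\phi$,
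$$\int_GF(f_1^s,\dots,f_n^s)(\phi f_0^s)\,ds=T_\omega(f_0,\dots,f_n),\qquad\omega=\sum_I\langle u_I,\phi/\Delta\rangle X_I.$$
Choose $\phi$ so that $\omega\ne0$. If $f_0$ is supported in a compact neighbourhood $U$, the integrand vanishes outside the compact set $U(\operatorname{supp}\phi)^{-1}$. Since translations are isometries of $A(G)$, the polyvector $\omega$ is admissible. ∎

## 3. Obstructions from approximate characters

The exponential of a bracket-closed body behaves like a subgroup, on which $e^{i\lambda}$ behaves like a character. This provides test functions of Knapp type.

**Theorem 3.1.** *Every admissible polyvector satisfies (V).*

*Proof.* Let $d=\dim\mathfrak g$. If $J$ is the John ellipsoid of a bracket-closed body, then $d^{-1/2}J$ is bracket-closed. So we may suppose that $K$ is an ellipsoid. Let $\|\cdot\|$ be its norm, and use coordinates orthonormal for this norm. Then $\|[x,y]\|\le\|x\|\|y\|$.

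Fix a small $r>0$, depending only on $G$ and the neighbourhood $U$ in the definition of admissibility. Fix a smooth function $\chi:\mathbb R^d\to[0,1]$ that is supported in the unit ball and equals $1$ on the ball of radius $1/2$. For $0<\delta\le r$ put
$$e_{\lambda,\delta}(\exp x)=\chi(x/\delta)e^{i\lambda(x)},$$
extended by zero outside $\exp(\delta K)$.

**Step 1.** *If $|\lambda|\le n$ on $[K,K]$, then $\|e_{\lambda,\delta}\|_{A(G)}\le C_\delta$, uniformly in $K$ and $\lambda$.*

For $\|x\|,\|y\|\le4r$, let $z=\log(\exp x\exp(-y))$. The Baker–Campbell–Hausdorff series for $z$ has a convergent majorant independent of $K$. Each nonlinear term is a bracket, so the same is true of the series for $\lambda(z-x+y)$. Hence
$$e_{\lambda,\delta}(\exp x\exp(-y))=e^{i\lambda(x)}e^{-i\lambda(y)}k(x,y),$$
where each derivative of $k(x,y)=\chi(z/\delta)e^{i\lambda(z-x+y)}$ is bounded independently of $K$ and $\lambda$.

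Put $W=\exp(rK)$ and $W'=\exp(3rK)\supseteq W^2$. Both have Haar measure comparable to $|K|$. Multiply $k$ by a fixed cutoff equal to $1$ for $\|x\|,\|y\|\le3r$, and expand it in a Fourier series. This gives
$$e_{\lambda,\delta}(st^{-1})1_W(t)=\sum_pc_p\,u_p(s)v_p(t)\qquad(s,t\in G),$$
with $|u_p|=1_{W'}$, $|v_p|=1_W$ and $\sum|c_p|\le C'_\delta$. Set $s=gt$ and average over $t\in W$ to get
$$e_{\lambda,\delta}(g)=|W|^{-1}\sum_pc_p\langle L(g)v_p,\overline{u_p}\rangle.$$
The claim follows.

**Step 2.** Let $\lambda_1,\dots,\lambda_n$ be as in (V), and let $E$ be the convex hull of $K^\circ$ and the $\pm\lambda_j$. Every element of $E$ is bounded by $1$ on $[K,K]$. Keeping $E$ fixed, replace the $\lambda_j$ by a tuple at which $|\omega|$ attains its maximum $M$ on $E^n$.

Take $f_j=e_{\lambda_j,r}$ for $j\ge1$, and $f_0=e_{-\sum\lambda_j,\delta}$ with $\delta<r/2$. For $\|x\|\le\delta$,
$$df_j(\exp x)=ie^{i\lambda_j(x)}\,\lambda_j\circ\frac{\operatorname{ad}x}{1-e^{-\operatorname{ad}x}}\ \in\ ie^{i\lambda_j(x)}(\lambda_j+\delta K^\circ).$$
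Fix $\delta$ with $(1+\delta)^n-1\le1/2$. The phases cancel in $T_\omega$, and the error terms contribute at most $M/2$ to the value of $\omega$. Hence $|T_\omega(f_0,\dots,f_n)|\gtrsim M|K|$. Admissibility and Step 1 now give $M|K|\lesssim1$. ∎

**Remark 3.2.** Taking $K=\varepsilon\mathbb B$ shows that $\mathrm d(G)\le\frac12\dim G$. So $\mathrm{SU}(2)$, $\mathrm{SL}(2,\mathbb R)$ and $\mathrm{Isom}(\mathbb R^2)$, which appear in [Ch, Question 1], have no non-zero alternating 2-cocycles. Also, (V) forces $\omega\in\Lambda^n[\mathfrak g,\mathfrak g]_{\mathbb C}$, because a covector annihilating $[\mathfrak g,\mathfrak g]$ can be scaled freely.

Now let $\mathfrak a\subseteq\mathfrak n$ be as in Theorem 1.1(c). Take orthogonal decompositions of vector spaces $\mathfrak g=\mathfrak q\oplus\mathfrak n$ and $\mathfrak n=\mathfrak v\oplus\mathfrak a$. We say that $\omega$ satisfies (W) if $\omega\in\Lambda^n\mathfrak a_{\mathbb C}$ and
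$$|K_1||K_2||K_3|\,|\omega(\lambda_1,\dots,\lambda_n)|\le C\tag{W}$$
whenever $K_1,K_2,K_3$ are bodies in the unit balls of $\mathfrak q,\mathfrak v,\mathfrak a$, and each $\lambda_j\in\mathfrak a^*$ is bounded by $1$ on $[K_1,K_3]$ and on $[K_2,K_2]$. For two-step nilpotent $\mathfrak g$ we take $\mathfrak n=\mathfrak g$ and $\mathfrak a=[\mathfrak g,\mathfrak g]$.

**Lemma 3.3.** *Suppose that $\omega\ne0$ has degree $n$ and satisfies (V).*

*(i) If $\mathfrak g$ is two-step nilpotent, with the choice of ideals just made, then $\omega$ satisfies (W).*

*(ii) In general $n\le n_0$, and if $n=n_0$ then $\omega$ satisfies (W).*

*Proof.* For (i), use Remark 3.2 and the bracket-closed body $\frac12(K_2\times\mathbb B_{\mathfrak a})$.

For (ii), put $K^\varepsilon=\frac12(\varepsilon^2K_1\times\varepsilon K_2\times K_3)$, whose volume is $2^{-\dim\mathfrak g}\varepsilon^{2n_0}|K_1||K_2||K_3|$. We have
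$$[\varepsilon^2q+\varepsilon x+y,\ \varepsilon^2q'+\varepsilon x'+y']=\varepsilon^2\big([q,y']-[q',y]+[x,x']\big)+\varepsilon^3\big([q,x']-[q',x]\big)+\varepsilon^4[q,q'].$$
The first term lies in $\mathfrak a$ and the second in $\mathfrak n$. So $K^\varepsilon$ is bracket-closed for small $\varepsilon$.

Fixed covectors in $\mathfrak a^*,\mathfrak v^*,\mathfrak q^*$, multiplied respectively by $\varepsilon^{-2},\varepsilon^{-3},\varepsilon^{-4}$, stay bounded on $[K^\varepsilon,K^\varepsilon]$. By (V), a non-zero component of $\omega$ with $\alpha,\beta,\gamma$ factors from $\mathfrak a,\mathfrak v,\mathfrak q$ must therefore satisfy
$$2\alpha+3\beta+4\gamma\le2n_0.$$
Hence $n\le n_0$, and equality forces $\omega\in\Lambda^n\mathfrak a_{\mathbb C}$.

Finally, if the $\lambda_j$ are as in (W), then $\varepsilon^{-2}\lambda_j$ is bounded by $3/4+O(\varepsilon)$ on $[K^\varepsilon,K^\varepsilon]$. When $n=n_0$ the powers of $\varepsilon$ cancel in (V), leaving (W). ∎

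## 4. Multilinear inequalities

### 4.1. A positive inequality

For a finite family $A=(A_j)$ of linear maps $X\to Y$, put
$$\kappa(A)=\sup\{|K|/|E|:\ K\subseteq\mathbb B_X,\ E\supseteq\mathbb B_Y,\ A_jK\subseteq E\text{ for all }j\},$$
where $K$ and $E$ are bodies. Let $\kappa_0(A)$ be the same supremum without the two conditions involving unit balls. In §4.1 and §4.2, constants depend only on the dimensions and the number of factors.

**Lemma 4.1.** *Suppose $A_0+\dots+A_m=0$. For non-negative $a_j,b_j\in L^2(Y)$,*
$$\int_X\int_{Y^{m+1}}e^{-|x|^2-|\sum\mu_j|^2/2}\prod_ja_j(\mu_j+A_jx)\,b_j(\mu_j)\,d\mu\,dx\lesssim\kappa(A)\prod_j\|a_j\|_2\|b_j\|_2.\tag{4.1}$$
*If the functions are also continuous and compactly supported, then*
$$\int_X\int_{\sum\mu_j=0}\prod_ja_j(\mu_j+A_jx)\,b_j(\mu_j)\,d\mu\,dx\lesssim\kappa_0(A)\prod_j\|a_j\|_2\|b_j\|_2.\tag{4.2}$$

*Proof.* We use Lieb's theorem [Li, Theorem 6.2]. It says that, for linear surjections $P_j$ and a positive definite quadratic form $Q$, the supremum of $\int e^{-Q}\prod f_j\circ P_j$ over non-negative unit vectors $f_j\in L^2$ may be computed on centred Gaussians. By monotone convergence this remains true for semidefinite $Q$. So we may suppose that the $a_j$ and $b_j$ in (4.1) are centred Gaussians of norm one.

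Since $\sum A_j=0$, translation by $(A_jx)_j$ is a unitary representation of $X$ on $L^2(Y^{m+1},e^{-|\sum\mu_j|^2/2}d\mu)$. The function $e^{-|x|^2}$ is positive definite, so the left side of (4.1) is a positive semidefinite form in $\bigotimes a_j$ and $\bigotimes b_j$. By Cauchy–Schwarz we may take $b_j=a_j$.

Let $\Sigma_j$ be the covariance of the probability density $a_j^2$. Then
$$a_j(\mu+y)a_j(\mu)=a_j(\mu+y/2)^2\,e^{-\langle\Sigma_j^{-1}y,y\rangle/8}.$$
Hence the left side of (4.1) equals $(\det\Sigma)^{-1/2}\int_Xe^{-Q(x)}dx$, where
$$\Sigma=I+\sum_j\Sigma_j,\qquad Q(x)=|x|^2+\tfrac18\sum_j\langle\Sigma_j^{-1}A_jx,A_jx\rangle.$$
This is a constant multiple of $|K|/|E|$, where $K=\{Q\le1/8\}$ and $E=\Sigma^{1/2}\mathbb B_Y$. These bodies are allowed in $\kappa(A)$, because $\Sigma\ge I$ and $\Sigma\ge\Sigma_j$. This proves (4.1).

Applying (4.1) with the norms $|x|/R$ and $R|y|$ gives the bound in (4.2) for the integral with weight $R^{\dim Y}e^{-|x|^2/R^2-R^2|\sum\mu_j|^2/2}$. Now let $R\to\infty$. ∎

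### 4.2. An oscillatory inequality

For a finite family $B=(B_j)$ of alternating bilinear forms on $X$, put
$$\nu(B)=\sup\{|K|:\ K\subseteq\mathbb B\text{ a body},\ |B_j|\le1\text{ on }K\times K\text{ for all }j\}.$$
If each $B_j$ changes by at most $\varepsilon$ in norm, then $\nu$ changes by a factor of at most $(1+\varepsilon)^{\dim X/2}$. So $\nu$ is continuous.

**Lemma 4.2.** *If $K,K'\subseteq\mathbb B$ are bodies and $|B_j|\le1$ on $K\times K'$ for all $j$, then $|K||K'|\lesssim\nu(B)^2$. Consequently, regarding the $B_j$ as maps $X\to X^*$, we have $\kappa(B)\lesssim\nu(B)^2$.*

*Proof.* We may suppose that $K$ and $K'$ are ellipsoids. Diagonalize them simultaneously, with conjugate semi-axes $r_pe_p$ and $r'_pe_p$. Then $|B_j(e_p,e_q)|$ is at most $1/(r_pr'_q)$ and, by antisymmetry, at most $1/(r'_pr_q)$. So the convex hull of the vectors $\pm\sqrt{r_pr'_p}\,e_p$ is allowed in $\nu(B)$. Its volume is comparable to $(|K||K'|)^{1/2}$. For the last assertion take $K'=E^\circ$. ∎

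**Proposition 4.3.** *Suppose $\|B_0+\dots+B_m\|\le1$. Let $\xi_j,\eta_j\in L^2(X;\mathcal K)$, where $\mathcal K$ is a Hilbert space, and put*
$$\varphi_j(x)=\int_Xe^{\frac i2B_j(x,s)}\big\langle\xi_j(s-\tfrac x2),\eta_j(s+\tfrac x2)\big\rangle\,ds.\tag{4.3}$$
*Then*
$$\Big|\int_Xe^{-|x|^2}\prod_j\varphi_j(x)\,dx\Big|\lesssim\nu(B)\prod_j\|\xi_j\|\|\eta_j\|.$$

*Proof.* Expanding in an orthonormal basis of $\mathcal K$ and using density, we may suppose that the $\xi_j,\eta_j$ are scalar Schwartz functions. Denote the integral by $T$, and assume first that $\sum B_j=0$.

We drop the index $j$ for a moment. Put
$$\rho(p,q)=e^{\frac i2B(p,q)}\,\xi(p+\tfrac q2)\,\overline{\xi(p-\tfrac q2)},$$
and define $\sigma$ from $\eta$ in the same way. Let $\hat\rho,\hat\sigma$ be their unitary Fourier transforms in $q$, and write $Bu=B(u,\cdot)$. Use $p\pm q/2$ as the integration variables in two copies of (4.3), and then apply Plancherel's theorem in $q$. This gives
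$$\begin{aligned}
\varphi(u+\tfrac w2)\overline{\varphi(u-\tfrac w2)}
&=\iint e^{iB(u,q)}\rho(p-\tfrac u2,q-\tfrac w2)\,\overline{\sigma(p+\tfrac u2,q+\tfrac w2)}\,dp\,dq\\
&=\iint e^{-i\mu(w)}\hat\rho(p-\tfrac u2,\mu-\tfrac12Bu)\,\overline{\hat\sigma(p+\tfrac u2,\mu+\tfrac12Bu)}\,dp\,d\mu.
\end{aligned}$$
Set $a(\mu)=\|\hat\rho(\cdot,\mu)\|_2$ and $b(\mu)=\|\hat\sigma(\cdot,\mu)\|_2$, so that $\|a\|_2=\|\xi\|^2$ and $\|b\|_2=\|\eta\|^2$.

Insert this identity into
$$|T|^2=\iint e^{-2|u|^2-|w|^2/2}\prod_j\varphi_j(u+\tfrac w2)\overline{\varphi_j(u-\tfrac w2)}\,du\,dw.$$
Integrate in $w$, and then apply Cauchy–Schwarz in each $p_j$. We obtain
$$|T|^2\lesssim\iint e^{-2|u|^2-|\sum\mu_j|^2/2}\prod_ja_j(\mu_j-\tfrac12B_ju)\,b_j(\mu_j+\tfrac12B_ju)\,d\mu\,du.$$
The substitution $\mu_j\mapsto\mu_j-\frac12B_ju$ preserves $\sum\mu_j$. So (4.1) and Lemma 4.2 give $|T|^2\lesssim\nu(B)^2\prod\|\xi_j\|^2\|\eta_j\|^2$.

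In general, adjoin $B_{m+1}=-\sum_{j\le m}B_j$, with $\xi_{m+1}(s)=\eta_{m+1}(s)=e^{-|s|^2}$. Then $\varphi_{m+1}(x)$ is a fixed multiple of $e^{-|x|^2/2-|B_{m+1}x|^2/32}$. Apply the first case with the Euclidean norm whose square is $|x|^2/2-|B_{m+1}x|^2/32$. This norm is uniformly equivalent to the original one, and adjoining a form cannot increase $\nu$. ∎

### 4.3. A nonlinear inequality

We need the following form of the algebraic Brascamp–Lieb inequality.

**Theorem 4.4** (Duncan [D]; Gressman [Gr, Theorem 1]). *Let $O\subseteq\mathbb R^N$ be open. Let $P_j:O\to\mathbb R^{k_j}$ be rational submersions whose denominators do not vanish on $O$, with $\sum k_j=2N$. Let $w\ge0$ be continuous on $O$, and suppose that*
$$w(z)\int_{\mathbb R^N}\prod_jf_j(dP_j(z)\zeta)\,d\zeta\le\prod_j\|f_j\|_2$$
*for all $z\in O$ and all non-negative $f_j\in C_c(\mathbb R^{k_j})$. Then*
$$\int_Ow\prod_jf_j\circ P_j\lesssim\prod_j\|f_j\|_2$$
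*for all non-negative Borel functions $f_j$.*

To read this from [Gr], let $Q$ be a common denominator. Take $p_j=1$, $q_j=1/2$ and $\pi_j(z,y)=Q(z)(P_j(z)-y)$, with weights $|Q|^{k_j}$, one of them multiplied by $w^2$. The testing condition there follows by applying our hypothesis to the images of a parallelepiped.

**Proposition 4.5.** *Let $\Omega\subseteq\mathbb R^h$ be an open ball, and let $\gamma$ be a rational map into $\mathrm{GL}(Y)$ that is regular on $\overline\Omega$. For $\mu\in Y$ define $A_{t,\mu}:\mathbb R^h\to Y$ by $A_{t,\mu}x=\gamma(t)^{-1}(d\gamma(t)x)\mu$. Let $w\ge0$ be continuous on $Y^{n+1}$, and suppose that*
$$w(\mu)\,\kappa(A_{t,\mu_0},\dots,A_{t,\mu_n})\le1\qquad(t\in\Omega,\ \mu\in Y^{n+1}).$$
*Then, for non-negative Borel functions $a_j,b_j$,*
$$\int_\Omega\int_{|\sum\mu_j|<1}w(\mu)\prod_{j=0}^na_j(\gamma(t)\mu_j)\,b_j(\mu_j)\,d\mu\,dt\lesssim\prod_j\|a_j\|_2\|b_j\|_2.$$

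*Proof.* Theorem 4.4 is scale invariant, while our integral is not. We add variables and factors which encode the two cutoffs.

Put $\tilde X=\mathbb R^h\oplus Y$, with points $z=(t,s)$, and put $\tilde Y=Y\oplus\mathbb R^h$. These spaces have the same dimension $D$. Let $\gamma(t)$ act as the identity on the second summand of $\tilde Y$, and extend $A_{t,\mu}$ accordingly.

Enlarge the index set $\{0,\dots,n\}$ to a set $I$ by adding a family $I'$ and one further index $*$. For $j\in I'$, let $C_j:\tilde X\to\tilde Y$ run through the elementary matrices and their negatives. Put $C_j=0$ otherwise, so that $\sum_IC_j=0$. On the space
$$\tilde X\times\Big\{(\tilde\mu_j)\in\tilde Y^I:\ \sum\tilde\mu_j=0\Big\},$$
which has dimension $|I|D$, consider the $2|I|$ rational submersions
$$P_j=\gamma(t)(\tilde\mu_j+C_jz),\qquad P_j'=\tilde\mu_j.$$
The dimensions of their targets add up to $2|I|D$, as required.

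For $j\le n$ write $\tilde\mu_j=(\mu_j,y_j)$. Let $O$ be the open set defined by
$$t\in\Omega,\quad|s|<1,\quad|y_j|<1,\quad\Big|\sum_{j\le n}\mu_j\Big|<1,\quad|\tilde\mu_j+C_jz|<\varepsilon\ \ (j\in I'),$$
where $\varepsilon$ is a small fixed number. At a point of $O$,
$$dP_j=\gamma(t)(d\tilde\mu_j+\tilde A_j\,dz),\qquad\tilde A_j=C_j+A_{t,\tilde\mu_j+C_jz}\circ\mathrm{pr}_{\mathbb R^h}.$$
Note that $\sum_I\tilde A_j=0$. By (4.2), the hypothesis of Theorem 4.4 holds up to a constant, provided that
$$\kappa_0(\tilde A)\lesssim\kappa(A_{t,\mu_0},\dots,A_{t,\mu_n}).\tag{4.4}$$

To prove (4.4), suppose that $\tilde A_jK\subseteq E$ for all $j$. Since the dimensions agree, we may rescale both bodies so that $K$ has circumradius $1$. The linear maps sending $K$ into $E$ form a symmetric convex set. This set contains $C_j+O(\varepsilon)$ for each $j\in I'$, and hence contains a fixed neighbourhood of zero. Applying rank-one maps shows that $E\supseteq c\mathbb B$ for a fixed $c\in(0,1)$.

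Now put $K'=\mathrm{pr}_{\mathbb R^h}K$ and $E'=c^{-1}(E\cap Y)$. These bodies are allowed on the right of (4.4), and they satisfy $|K|\lesssim|K'|$ and $|E|\gtrsim|E'|$. This proves (4.4).

Finally, apply Theorem 4.4 with $a_j\otimes1_{\mathbb B}$ and $b_j\otimes1_{\mathbb B}$ for $j\le n$. For the other indices, $P_j$ and $P'_j$ are bounded on $O$, and we use the indicator of a large ball. Integrating out the extra variables gives a fixed positive multiple of the desired integral. ∎

## 5. Constructing the cocycles

We return to the setting of condition (W). The next theorem places no restriction on the degree.

**Theorem 5.1.** *Suppose that $\operatorname{ad}(\mathfrak g)|_{\mathfrak a}$ is the Lie algebra of an algebraic subgroup of $\mathrm{GL}(\mathfrak a)$. Then every $\omega$ satisfying (W) is admissible.*

*Proof.* By Lemma 2.1 we may suppose that $G$ is connected and simply connected. Then $N=\exp\mathfrak n$ is closed, normal and simply connected. We identify it with $\mathfrak v\oplus\mathfrak a$, with product
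$$(x,y)(x',y')=(x+x',\ y+y'+\tfrac12[x,x']).$$
For $\lambda\in\mathfrak a^*$ write $B_\lambda(x,x')=\lambda([x,x'])$ on $\mathfrak v$, and $g\cdot\lambda=\lambda\circ\operatorname{Ad}g^{-1}$.

**Step 1: coefficient functions on cosets of $N$.** The restriction $L|_N$ is a multiple of the regular representation of $N$. Taking the Fourier transform along $\mathfrak a$ identifies $L^2(G)$ with $L^2(\mathfrak a^*\times\mathfrak v;\mathcal K)$, in such a way that
$$(L(x,y)\xi)(\lambda,s)=e^{i\lambda(y)}e^{\frac i2B_\lambda(x,s)}\xi(\lambda,s-x).$$
So for $f=\langle L(\cdot)\xi,\eta\rangle$ and $g\in G$,
$$f(g(x,y))=\int_{\mathfrak a^*}e^{i\lambda(y)}\varphi^{g,\lambda}(x)\,d\lambda.\tag{5.1}$$
Here $\varphi^{g,\lambda}$ is given by (4.3), with form $B_\lambda$ and vectors $\xi(\lambda,\cdot)$ and $(L(g)^{-1}\eta)(\lambda,\cdot)$.

Put $b(\lambda)=\|\xi(\lambda,\cdot)\|$ and $a(\lambda)=\|\eta(\lambda,\cdot)\|$. For $y\in\mathfrak a$ we have
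$$\langle L(0,y)L(g)^{-1}\eta,L(g)^{-1}\eta\rangle=\langle L(0,\operatorname{Ad}_gy)\eta,\eta\rangle.$$
By uniqueness of Fourier transforms, it follows that
$$\|(L(g)^{-1}\eta)(\lambda,\cdot)\|=|\det\operatorname{Ad}g|_{\mathfrak a}|^{-1/2}\,a(g\cdot\lambda)\quad\text{for almost every }\lambda.$$

**Step 2: integration over a coset.** Let $O$ be a small ball about $0$ in $\mathfrak q$. Then $(q,x,y)\mapsto\exp(q)(x,y)$ is a chart on $O\times N$, in which Haar measure is $\vartheta(q)\,dq\,dx\,dy$ with $\vartheta$ bounded.

Choose a Schwartz function $\theta$ on $\mathfrak a$ with $\theta(0)\ne0$, such that $\check\theta(\lambda)=\int\theta(y)e^{i\lambda(y)}dy$ is supported where $|\lambda|<1$. On this support $\|B_\lambda\|\le1$. Put $\psi(x,y)=e^{-|x|^2}\theta(y)$. Near the identity, $1/\psi$ agrees with an element of $A(G)$. It therefore suffices to prove that
$$\int_O|I(\exp q)|\,dq\lesssim\prod_j\|\xi_j\|\|\eta_j\|\tag{5.2}$$
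for test functions $f_j=\langle L(\cdot)\xi_j,\eta_j\rangle$, where
$$I(g)=\int_N\psi(x,y)\,\big[f_0\,\omega(df_1,\dots,df_n)\big](g(x,y))\,dx\,dy.$$

Only derivatives along $\mathfrak a$ occur here. Convolve the $f_j$ on the right along $\mathfrak a$ with a Schwartz approximate identity whose Fourier transforms are compactly supported and bounded by $1$. The resulting functions and their $\mathfrak a$-derivatives converge uniformly to the original ones, and the norms $\|\xi_j\|$ do not increase. So it is enough to prove (5.2) for coefficient functions with each $\xi_j$ compactly supported in $\lambda$.

We may then differentiate (5.1) under the integral sign, to obtain
$$I(g)=i^n\int_{(\mathfrak a^*)^{n+1}}\check\theta\Big(\sum_{j=0}^n\lambda_j\Big)\,\omega(\lambda_1,\dots,\lambda_n)\int_{\mathfrak v}e^{-|x|^2}\prod_{j=0}^n\varphi_j^{g,\lambda_j}(x)\,dx\,d\lambda.$$
Put $w(\lambda)=|\omega(\lambda_1,\dots,\lambda_n)|\,\nu(B_{\lambda_1},\dots,B_{\lambda_n})$. For $g\in\exp O$, Proposition 4.3 and Step 1 give
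$$|I(g)|\lesssim\int_{|\sum\lambda_j|<1}w(\lambda)\prod_{j=0}^na_j(g\cdot\lambda_j)\,b_j(\lambda_j)\,d\lambda.\tag{5.3}$$

If $\mathfrak a$ is central, then $g\cdot\lambda=\lambda$, and (W) says that $w$ is bounded. In that case (5.2) follows from Cauchy–Schwarz. This covers two-step nilpotent groups, which therefore do not require Theorem 4.4.

**Step 3: integration across cosets.** Let $\mathfrak l\subseteq\mathfrak{gl}(\mathfrak a^*)$ be the image of $\mathfrak g$, and let $h=\dim\mathfrak l$. Let $\mathbf H$ be the connected real algebraic group with Lie algebra $\mathfrak l$.

Connected linear algebraic groups over $\mathbb R$ are unirational [B, Theorem 18.2]. Take a dominant rational map from affine space to $\mathbf H$, restrict it to a suitable affine subspace through a real point where it is submersive, and translate. We obtain a rational map $\gamma$ that takes a ball $\Omega\subseteq\mathbb R^h$ diffeomorphically onto a neighbourhood of the identity in $\mathbf H(\mathbb R)$. After shrinking $\Omega$, the isomorphisms $\gamma(t)^{-1}d\gamma(t):\mathbb R^h\to\mathfrak l$ and their inverses are uniformly bounded.

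Let $K,E$ be allowed in $\kappa(A_{t,\lambda_0},\dots,A_{t,\lambda_n})$. Let $K_1$ be the set of elements of $\mathbb B_{\mathfrak q}$ whose image in $\mathfrak l$ belongs to $\gamma(t)^{-1}d\gamma(t)K$, and put $K_3=E^\circ$. Since $\mathfrak q\to\mathfrak l$ is surjective, $|K_1|\gtrsim|K|$. Also $|K_3|\asymp1/|E|$, and each $\lambda_j$ is bounded by $1$ on $[K_1,K_3]$. Thus (W) gives
$$w(\lambda)\,\kappa(A_{t,\lambda_0},\dots,A_{t,\lambda_n})\lesssim1.$$

After shrinking $O$, write the action of $\exp q$ on $\mathfrak a^*$ as $\gamma(t(q))$. The map $q\mapsto t(q)$ is a submersion, and it sends Lebesgue measure on $O$ to a measure with bounded density on $\Omega$. Integrating (5.3) and applying Proposition 4.5 proves (5.2). ∎

*Proof of Theorem 1.1.* Part (a) follows from Proposition 2.2 and Theorem 3.1. The upper bound in (c) then follows from Lemma 3.3(ii). In the situations of (b) and (c), Theorem 3.1, Lemma 3.3 and Theorem 5.1 give in turn
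$$\text{admissible}\ \Rightarrow\ \text{(V)}\ \Rightarrow\ \text{(W)}\ \Rightarrow\ \text{admissible}.\qquad∎$$

## 6. Calculating the dimension

For a compact symmetric set $S\subseteq\mathfrak a$, the supremum of $|\det(\lambda_j)|$ over covectors bounded by $1$ on $S$ is comparable to $1/|\operatorname{conv}S|$. So for a generator of the top exterior power of $\mathfrak a$, condition (W) reads
$$\big|\operatorname{conv}\big([K_1,K_3]\cup[K_2,K_2]\big)\big|\gtrsim|K_1||K_2||K_3|.\tag{6.1}$$
The arguments of §6.1 and §6.2 adapt familiar ideas. These are the minimal vectors of Kempf and Ness [KN], their use for Brascamp–Lieb data [GGOW], and Lauret's moment map for Lie brackets [La].

### 6.1. Semistability and tangent groups

Call a tensor in $\mathfrak q^*\otimes\mathfrak a^*\otimes\mathfrak a$ *semistable* if its orbit under $\mathrm{SL}(\mathfrak q)\times\mathrm{SL}(\mathfrak a)\times\mathrm{SL}(\mathfrak a)$ is bounded away from zero.

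**Corollary 6.1.** *Let $\mathfrak a$ be an abelian ideal with $\dim\mathfrak a=\frac12\dim\mathfrak g$. If $\mathrm d(G)=\dim\mathfrak a$, then the bracket $\mathfrak g/\mathfrak a\times\mathfrak a\to\mathfrak a$ is semistable. The converse holds if $\operatorname{ad}(\mathfrak g)|_{\mathfrak a}$ is algebraic.*

*Proof.* Take $\mathfrak n=\mathfrak a$, so that $n_0=\dim\mathfrak a$. Both sides of (6.1) have the same homogeneity in $K_1$ and in $K_3$, so the restriction to unit balls may be dropped. By John's theorem, (6.1) then says that the norm of the bracket, measured with respect to any three ellipsoids of volume $|\mathbb B|$, is bounded below. This is semistability. Now use Proposition 2.2, Theorem 3.1 and Lemma 3.3 in one direction, and Theorem 5.1 in the other. ∎

There is a simple sufficient condition. View the tensor as a non-zero trilinear form $c$. Suppose that $\sum_{j,k}c(x,e_j,e_k)^2$ is a multiple of $|x|^2$, and likewise in the other two slots. In any orthonormal bases, the weighted AM–GM inequality gives
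$$\sum c_{ijk}^2\,r_i^2s_j^2t_k^2\ge\sum c_{ijk}^2\qquad\text{when }\prod r_i=\prod s_j=\prod t_k=1.$$
By the singular value decomposition, $c$ is semistable.

*Proof of Theorem 1.2.* Take $\mathfrak a=\mathfrak n$ to be the abelian copy of $\mathfrak h$. The upper bound follows from Theorem 1.1(c), and the tensor in Corollary 6.1 is the bracket of $\mathfrak h$.

Suppose that $\mathfrak h$ is semisimple, with Killing form $\beta$ and Cartan involution $\tau$. Use the inner product $-\beta(x,\tau y)$. Then $\|\operatorname{ad}x\|_{\rm HS}^2=|x|^2$. Up to an orthogonal map in the third slot, our tensor is the alternating form $\beta([x,y],z)$. The sufficient condition therefore holds in all three slots. Moreover $\operatorname{ad}\mathfrak h$ is the Lie algebra of the algebraic group $\operatorname{Aut}\mathfrak h$. Hence $\mathrm d(TH)=\dim H$.

Otherwise $\mathfrak h$ has a non-zero abelian ideal $\mathfrak i$. The body $K=\mathbb B+R\,\mathbb B_{\mathfrak i}$ satisfies $[K,K]\subseteq2K$, and $|K|\to\infty$ as $R\to\infty$. So the inequality $|\operatorname{conv}[K,K]|\gtrsim|K|^2$ fails, and the tensor is not semistable.

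Finally, $\mathrm{Isom}(\mathbb R^3)$ has the same Lie algebra as $T\mathrm{SO}(3)$. ∎

**Example 6.2.** The sufficient condition also holds for matrix multiplication, and for $\mathfrak{so}(2k+1)$ acting on $k$ copies of $\mathbb R^{2k+1}$. Using monotonicity under closed subgroups and the upper bound $n_0$, we obtain, for all $l\ge k\ge1$,
$$\mathrm d\big((\mathbb R^k)^l\rtimes\mathrm{GL}(k,\mathbb R)\big)=k^2,\qquad\mathrm d\big((\mathbb R^{2k+1})^l\rtimes\mathrm{SO}(2k+1)\big)=k(2k+1).$$

### 6.2. Two-step nilpotent groups

From now on $\mathfrak a=[\mathfrak g,\mathfrak g]$ is central and $\mathfrak v\cong\mathfrak g/\mathfrak a$. By the proof of Theorem 1.1, $\omega$ is admissible exactly when $\omega\in\Lambda^n\mathfrak a_{\mathbb C}$ and
$$|\omega(\lambda_1,\dots,\lambda_n)|\,\nu(B_{\lambda_1},\dots,B_{\lambda_n})\lesssim1.\tag{6.2}$$

*Proof of Theorem 1.3(a).* The upper bound is clear. By (6.1), equality holds if and only if
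$$|\operatorname{conv}[K,K]|\gtrsim|K|\quad\text{for all ellipsoids }K\subseteq\mathbb B_{\mathfrak v}.\tag{6.3}$$
For a left-invariant metric, take orthonormal bases with $[e_i,e_j]=\sum_kc_{ijk}z_k$. The Ricci form makes $\mathfrak v$ and $\mathfrak a$ orthogonal, and by [Eb],
$$\operatorname{Ric}(e_i,e_i)=-\tfrac12\sum_{j,k}c_{ijk}^2,\qquad\operatorname{Ric}(z_k,z_k)=\tfrac14m_k,\quad m_k:=\sum_{i,j}c_{ijk}^2.$$

Suppose that a metric as in the theorem is given. Let $K$ have semi-axes $r_ie_i$ with $r_i\le1$, and let an ellipsoid $K'\supseteq[K,K]$ have semi-axes $s_kz_k$. Then $s_k\ge|c_{ijk}|r_ir_j$. Take logarithms, average with weights $c_{ijk}^2/m_k$, and sum over $k$. Since $m_k\ge4$,
$$\sum_k\log s_k\ge\sum_i\Big(2\sum_{j,k}\frac{c_{ijk}^2}{m_k}\Big)\log r_i-C\ge(1+\varepsilon)\sum_i\log r_i-C.$$
Returning to our fixed inner product, we get $|K'|\ge c_\varepsilon|K|^{1+\varepsilon}$ for each $\varepsilon>0$. The infimum of $|K'|$ subject to $|K|=t$ is a positive semialgebraic function of $t$, so it is asymptotic to some $ct^\alpha$ as $t\to0$. We have shown that $\alpha\le1$, and (6.3) follows.

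Conversely, assume (6.3). For a positive definite matrix $P$ on $\mathfrak v$, put
$$Q_P(\lambda)=\sum_{i,j}\lambda([P^{1/2}e_i,P^{1/2}e_j])^2,\qquad\Phi(P)=\log\det Q_P-\log\det P+\operatorname{tr}P.$$
By (6.3), $\det Q_P\gtrsim\det P$ for $P\le I$. Rescaling a larger $P$ loses only a power of $\|P\|$, so $\Phi$ is bounded below. By Ekeland's principle, $\Phi$ has points of arbitrarily small gradient for the complete invariant metric on positive definite matrices.

At such a point, give $\mathfrak v$ the unit ball $P^{1/2}\mathbb B$, and give $\mathfrak a$ the metric dual to $Q_P/4$. Then $\operatorname{Ric}=1$ on $\mathfrak a$. Stretch the ellipsoid by a factor $e^u$ along one of its unit vectors $x$. At $u=0$, the three terms of $\Phi$ have derivatives $-2\operatorname{Ric}(x,x)$, $-2$, and a non-negative number. If the gradient is small enough, it follows that $\operatorname{Ric}(x,x)\ge-1-\varepsilon$ for every such $x$. ∎

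*Proof of Theorem 1.3(b).* Let $\omega\ne0$ satisfy (6.2) for $G\times G'$. It is non-zero on some tuple consisting of $k$ covectors from $\mathfrak a^*$ and $n-k$ from $\mathfrak a'^*$. Freeze the latter, and test on bodies $K\times c\mathbb B_{\mathfrak v'}$, shrunk by a fixed factor. This gives a non-zero $k$-vector satisfying (6.2) for $G$. By symmetry, $n\le\mathrm d(G)+\mathrm d(G')$.

For the reverse inequality it suffices to prove that $\nu(B\oplus B')\lesssim\nu(B)\nu(B')$, since the wedge product of admissible polyvectors then satisfies (6.2).

Let $K$ be allowed in $\nu(B\oplus B')$. Let $S,S'$ be its sections by $\mathfrak v,\mathfrak v'$, and let $P,P'$ be its projections onto them. Each $B_j$ is bounded by $1$ on $S\times P$, and each $B'_j$ on $S'\times P'$. The central section of a symmetric body is the largest among parallel sections, so $|K|\le|S||P'|$ and $|K|\le|S'||P|$. Lemma 4.2 now gives
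$$|K|^2\le|S||P|\,|S'||P'|\lesssim\nu(B)^2\nu(B')^2.\qquad∎$$

For the last part we use the groups attached to graphs in [DM]. A finite graph $\Gamma$ defines a two-step nilpotent Lie algebra with a generator $x_a$ for each vertex. The brackets $[x_a,x_b]$ along edges form a basis of $\mathfrak a$, and all other brackets vanish. Let $G_\Gamma$ be the simply connected group.

**Lemma 6.3.** *If $\Gamma$ has an induced subgraph consisting of $n$ disjoint edges, then $\mathrm d(G_\Gamma)\ge n$. If $\mathrm d(G_\Gamma)\ge n$, then $\Gamma$ has $n$ disjoint edges, no two of which lie on a common 4-cycle.*

*Proof.* The three-dimensional Heisenberg group has $\mathrm d=1$, by (6.2). In the first situation $G_\Gamma$ contains a closed product of $n$ such groups, so Theorem 1.3(b) applies.

For the second assertion, take a monomial with non-zero coefficient in an admissible $n$-vector. It consists of $n$ edges. Choose two of them, $ab$ and $cd$, and freeze the covectors dual to the others. This gives a bivector $\omega$ satisfying (6.2). Identify $\lambda$ with $B_\lambda$, and abbreviate $x_a^*\wedge x_b^*$ to $ab$. Then $\omega(ab,cd)\ne0$.

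Now $\omega$ vanishes on any pair of covectors of the form $\alpha\wedge\beta$ and $\alpha\wedge\beta'$. Indeed, after multiplication by $1/\varepsilon$, both remain bounded on $K\times K$, where $K=\{x\in\mathbb B:|\alpha(x)|\le\varepsilon\}$. This body has volume comparable to $\varepsilon$, so (6.2) forces the value of $\omega$ to be $O(\varepsilon)$.

In particular the two edges are disjoint. If $ad$ and $cb$ were also edges, we could apply the same observation to the pairs $(ab+cb,\ ad+cd)$ and $(ab+ad,\ cb+cd)$. This would give
$$\omega(ab,cd)+\omega(cb,ad)=0,\qquad\omega(ab,cd)+\omega(ad,cb)=0.$$
Adding these equations contradicts $\omega(ab,cd)\ne0$. ∎

For example, complete graphs show that every non-abelian free two-step nilpotent group has $\mathrm d=1$.

*Proof of Theorem 1.3(c).* Condition (6.2) may be tested on ellipsoids. The existence of a non-zero admissible $n$-vector is thus a first-order statement over $\mathbb R$, and it is decidable by Tarski's theorem.

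For hardness, let $\Gamma_0$ be a graph with $k$ vertices and independence number $\alpha$. Form a graph $\Gamma$ with vertices $u_{i,s}$ and $v_{i,s}$, where $i$ is a vertex of $\Gamma_0$ and $1\le s\le k^2$. Join $u_{i,s}$ to $v_{i,s}$. For each ordered pair $(i,j)$ of adjacent vertices of $\Gamma_0$, also join every $u_{i,s}$ to every $v_{j,t}$.

A largest independent set of $\Gamma_0$ gives an induced subgraph consisting of $k^2\alpha$ disjoint edges. Conversely, consider a family of edges as in the second part of Lemma 6.3. It contains at most one edge from each complete bipartite block, and there are fewer than $k^2$ blocks. Its edges of the form $u_{i,s}v_{i,s}$ lie over an independent set. Therefore
$$k^2\alpha\le\mathrm d(G_\Gamma)<k^2(\alpha+1).$$
So $\mathrm d(G_\Gamma)$ determines $\alpha$, which is NP-hard to compute. ∎

## 7. Directions for further work

The main problem left open is the converse of Theorem 3.1.

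**Question 1.** Does (V) imply admissibility for every Lie algebra and in every degree?

In the cases settled here, a rescaling makes the constraint $[K,K]\subseteq K$ harmless. In general that constraint should matter, and a proof would need to use curvature as well as transversality. Our argument also relies on the derivatives in $\omega$ commuting with each other. A natural first case without this feature is the following analogue of Theorem 1.2.

**Question 2.** Let $G$ be a complex semisimple group. Is the top holomorphic polyvector admissible, so that $\mathrm d(G)=\dim_{\mathbb C}G$?

Finally, Theorem 1.3(b) and the product construction of [Ch] suggest a general Künneth formula.

**Question 3.** Is $\mathrm d(G\times G')=\mathrm d(G)+\mathrm d(G')$ for all Lie groups?
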